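\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\im}{im}

\title{Rank-expanding satellites and the surgery exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Hedden, Mallick, and Stoffregen proved that proper rational unknotting number one patterns with non-zero linking number are rank-expanding. We give a short proof of their theorem, under a weaker hypothesis on the companion. A diagram chase in the ordinary surgery exact triangle replaces the involutive surgery formula, and no Floer chain complex is computed. It follows that these patterns are rank-expanding along every knot with non-zero $\tau$- or $\Upsilon$-invariant.
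\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A knot $P$ in the solid torus determines a self-map $K \mapsto P(K)$ of the smooth concordance group $\cC$. This map need not be additive, so the image of a cyclic subgroup can be large. Hedden and Pinz\'on-Caicedo predicted that in winding number zero it is as large as possible, for a suitable cyclic subgroup. Here the \emph{rank} of a subset of an abelian group is the rank of its span.

\begin{conjecture}[{\cite[Conjecture 4]{HPC}}]\label{conj:1.1}
Every non-constant satellite operator of winding number zero carries some cyclic subgroup of $\cC$ to a set of infinite rank.
\end{conjecture}

\begin{definition}[\cite{DHMS}]
We call $P$ \emph{rank-expanding along $K$} if $\{P(nK)\}_{n \in \Z}$ has infinite rank, and \emph{rank-expanding} if this holds for some $K$.
\end{definition}

Dai, Hedden, Mallick, and Stoffregen \cite{DHMS} proved Conjecture~\ref{conj:1.1} for a large class of patterns, which includes the Whitehead double. Their argument rests on the involutive surgery formula of Hendricks, Hom, Stoffregen, and Zemke \cite{HHSZ}. The purpose of this article is to give a simpler proof which is independent of that formula.

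\subsection{Main theorems}\label{sec:1.1}

A pattern has \emph{proper rational unknotting number one} if it can be unknotted in the solid torus by exchanging one rational tangle for another which pairs the four endpoints in the same way. Such an exchange has a \emph{coefficient} $p/q$ and a \emph{linking number} $\ell$, both recalled in Section~\ref{sec:2.1}.

\begin{theorem}\label{thm:A}
Suppose that $P$ has proper rational unknotting number one and that $\ell \neq 0$. Then $P$ is rank-expanding along every knot $K$ for which $\{V_0(nK)\}_{n \in \Z}$ is unbounded. In particular, $P$ is rank-expanding.
\end{theorem}

There is also a version for arbitrary families of companions.

\begin{theorem}\label{thm:B}
Suppose that $P$ has proper rational unknotting number one, that $\ell \neq 0$, and that $p/q > 0$. Then $\{P(K_n)\}_{n \in \N}$ has infinite rank whenever $\{V_0(2K_n)\}_{n \in \N}$ is unbounded.
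\end{theorem}

These contain \cite[Theorems 1.7 and 1.9]{DHMS}, which assume respectively that $V_0(nK) - V_0(-nK) \to \infty$ and that $V_0(K_n) - V_0(-K_n) \to \infty$. Indeed, $V_0$ is non-negative, and subadditivity gives $V_0(2K_n) \geq V_0(K_n) - V_0(-K_n)$. We do not address the separate result on $\Z^\infty$-summands for thin companions \cite[Theorem 1.10]{DHMS}. The weaker hypothesis is easy to check:

\begin{corollary}\label{cor:C}
A pattern as in Theorem~\ref{thm:A} is rank-expanding along every knot $K$ with $\Upsilon_K \not\equiv 0$, and hence along every knot with $\tau(K) \neq 0$.
\end{corollary}

\subsection{Overview}\label{sec:1.2}

We keep the outline of \cite{DHMS}. The branched double cover of $P(K)$ is $p/q$-surgery on a knot $J_K$, with $q$ even. One must show that such surgeries have infinite rank in the $\Z_2$-homology cobordism group $\Theta^3_{\Z_2}$ when $V_0$ is unbounded, and one must estimate $V_0(J_K)$.

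For the first step, consider the exact triangle relating a lens space, $p/q$-surgery, and $(p/q+1)$-surgery. As $q$ is even, the cobordism between the two surgeries is not spin. Its $\spinc$-structures therefore come in conjugate pairs, and its map has the form $G + \iota G \iota$, where $\iota$ is conjugation. This identity tells us all we need about $\iota$. For the second step, we observe that $J_K$ is joined to a cable of $K \# K^r$ by a cobordism whose genus does not depend on $K$.

\subsection{Comparison with other techniques}\label{sec:1.3}

In \cite{DHMS}, the first step combines the involutive mapping cone for rational surgeries \cite{HHSZ} with the local equivalence group \cite{HMZ} and results on connected Floer homology \cite{HHL, DHM}. The second step uses Kirby calculus to build a four-dimensional cobordism, and then determines when its intersection form is definite. None of this appears below. From the involutive theory we retain only the two correction terms of Hendricks and Manolescu \cite{HM} and one general inequality for connected sums \cite{HMZ}.

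Several of our ingredients have precedents. The statement of Lemma~\ref{lem:surgery} follows from \cite[Proposition 1.7]{HHSZ}, where it is deduced from the involutive surgery formula; our contribution is the direct proof. The special role of the non-spin cobordism in a surgery triangle was identified by Lin \cite{LinTriangle}, who constructed an exact triangle in $\mathrm{Pin}(2)$-monopole Floer homology and applied it to correction terms of surgeries \cite{LinKnots}. Levine, Lidman, and Piccirillo \cite{LLP} combine conjugation with the ordinary triangle for a different purpose. Lemma~\ref{lem:rank} is a numerical form of the torsion-order argument of \cite{HHL, DHM}. Lemma~\ref{lem:V0} adapts the observation of Cochran and Harvey \cite{CH} that every satellite operator lies within bounded slice-genus distance of a cabling operator.

Other results on the rank of satellite operators use instantons \cite{HK, HPC, NST, So} or, in the topological category, Casson--Gordon invariants \cite{LivRank}.

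\subsection*{Organization}
Section~\ref{sec:2} describes the patterns and states the results we quote. Section~\ref{sec:3} contains the proofs of Theorems~\ref{thm:A} and \ref{thm:B}, and Section~\ref{sec:4} that of Corollary~\ref{cor:C}.

\section{Background}\label{sec:2}

\subsection{Patterns and their branched covers}\label{sec:2.1}

We recall the Montesinos trick \cite{Montesinos} in the form used in \cite[Section 2]{DHMS}. Write $X = S^1 \times D^2$. For an oriented knot $K$, let $e_K \colon X \to S^3$ be the orientation-preserving, Seifert-framed embedding onto a neighborhood of $K$, so that $P(K) = e_K(P)$.

\begin{definition}
A pattern $P \subset X$ has \emph{proper rational unknotting number one} if there is a ball $B \subset X$ and there are distinct rational tangles $T, T' \subset B$, pairing the four endpoints in the same way, such that $P \cap B = T$ and $P' = (P - T) \cup T'$ bounds a disk in $X$.
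\end{definition}

Fix such data. Since $P'$ is an unknot inside a ball in $X$, the double cover of $S^3$ branched along $e_K(P')$ is $S^3 \# S^3 = S^3$. The preimage of $e_K(X)$ is
\[
\tX = X \# X,
\]
embedded by $e_K \# e_K$. For a knot $C \subset \tX$, let $C_K \subset S^3$ be its image under this embedding. By Mayer--Vietoris, $H_1(S^3 - C_K)$ is the quotient of $H_1(\tX - C)$ by the longitudes of the two boundary tori. Hence the Seifert framing of $C_K$ corresponds to a framing of $C$ which is independent of $K$.

The preimage of $B$ is a solid torus in $\tX$; call its core $J$. Replacing $T'$ by $T$ changes the branched cover only by regluing this solid torus. Therefore
\begin{equation}\label{eq:cover}
\Sigma_2(P(K)) \cong S^3_{p/q}(J_K)
\end{equation}
for a reduced fraction $p/q$ independent of $K$, the \emph{coefficient} of $P$. The numerator is odd because knots have odd determinant. The denominator is, up to sign, the intersection number of the meridians of the solid tori covering $(B,T)$ and $(B,T')$. A rational tangle is determined by this meridian, and its pairing of the endpoints determines the meridian modulo $2$. Thus $q$ is non-zero and even (see \cite[Corollary 2]{MZ}).

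The cores $c_1, c_2$ of the two summands form a basis of $H_1(\tX)$. The covering involution exchanges them and reverses $J$, so
\begin{equation}\label{eq:class}
[J] = \ell\,(c_1 - c_2)
\end{equation}
for an integer $\ell$, the \emph{linking number} of $P$. Up to sign, it is the linking number of $J_K$ with either lift of the meridian of $X$, which is the definition in \cite{DHMS}. We orient $J$ so that $\ell \geq 0$.

\subsection{Heegaard Floer homology}\label{sec:2.2}

All closed $3$-manifolds below are rational homology spheres, and coefficients are in $\F = \Z/2\Z$. We write $\HF^\pm(Y)$ for the sum over all $\spinc$-structures. The minus version is completed with respect to $U$ and graded so that $\HF^-(S^3)$ is generated in degree zero. Then $d(Y,\s)$ is the top degree of a homogeneous nontorsion class in $\HF^-(Y,\s)$. It is also the bottom degree of the \emph{tower} $\bigcap_k U^k \HF^+(Y,\s)$. The quotient of $\HF^+(Y,\s)$ by its tower is isomorphic to the torsion submodule of $\HF^-(Y,\s)$. We denote this finite module by $\HF_{\mathrm{red}}(Y,\s)$; it vanishes for lens spaces.

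A cobordism $W$ from $Y_1$ to $Y_2$ with a $\spinc$-structure $\s$ induces $U$-equivariant maps $F_{W,\s}$ on $\HF^\pm$, and
\begin{gather}
\deg F_{W,\s} = \tfrac14\bigl(c_1(\s)^2 - 2\chi(W) - 3\sigma(W)\bigr), \label{eq:degree}\\
d(Y_2,\s|_{Y_2}) - d(Y_1,\s|_{Y_1}) \equiv \tfrac14\bigl(c_1(\s)^2 - \sigma(W)\bigr) \pmod{2\Z}; \label{eq:parity}
\end{gather}
see \cite[Section 2 and Theorem 1.2]{OSgraded}. Conjugation gives a $U$-equivariant, degree-preserving involution $\iota$ of $\HF^\pm(Y)$ which exchanges the summands for $\s$ and $\bar\s$. By \cite[Theorem 3.6]{OSfour},
\begin{equation}\label{eq:conj}
F_{W,\bar\s} = \iota\, F_{W,\s}\, \iota.
\end{equation}
We set $\omega = 1 + \iota$. Finally, a framed knot $J$ in a $3$-manifold $L$ gives an exact triangle
\begin{equation}\label{eq:triangle}
\HF^\pm(L) \xrightarrow{\ f\ } \HF^\pm(L_0(J)) \xrightarrow{\ F\ } \HF^\pm(L_1(J)) \xrightarrow{\ g\ } \HF^\pm(L),
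\end{equation}
in which each map is the sum of the $F_{W,\s}$ over all $\spinc$-structures on the corresponding $2$-handle cobordism. See \cite[Section 9]{OSprops} and \cite[Section 4]{OSbranched}, and \cite[Section 2]{MO} for the minus version.

\subsection{Involutive correction terms}\label{sec:2.3}

Let $Y$ be a $\Z_2$-homology sphere, let $\s_0$ be its unique self-conjugate $\spinc$-structure, and put $d(Y) = d(Y,\s_0)$. Since $\iota$ preserves degree, it acts trivially on the tower of $\HF^+(Y,\s_0)$ and on $\HF^-(Y,\s_0)$ modulo torsion. The correction terms of \cite{HM} depend only on the action of $\iota$ on homology:
\begin{itemize}
\item $\dl(Y)$ is the top degree of a homogeneous, nontorsion, $\iota$-invariant class in $\HF^-(Y,\s_0)$;
\item $\du(Y)$ is the bottom degree of a homogeneous class in the tower of $\HF^+(Y,\s_0)$ which is not in $\im \omega$.
\end{itemize}
The first description is \cite[Lemma 2.12]{HMZ}. The second restates the definition in \cite[Section 5.1]{HM}, because the natural map from $\HF^+$ to $\mathit{HFI}^+$ has kernel $\im\omega$ \cite[Proposition 4.6]{HM}. The numbers $\dl$, $d$, and $\du$ are invariants of $\Z_2$-homology cobordism, and $d$ is additive. By \cite[Proposition 1.3]{HMZ},
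\begin{equation}\label{eq:sum}
\du(Y_1 \# Y_2) \geq \dl(Y_1) + \du(Y_2).
\end{equation}

\subsection{The invariant $V_0$}\label{sec:2.4}

We use three standard properties of the concordance invariant $V_0 \geq 0$.
\begin{enumerate}
\item[(V1)] For fixed $p/q > 0$, the quantity $d(S^3_{p/q}(K),\s) + 2V_0(K)$ is bounded independently of $K$ and $\s$. Indeed, by \cite[Proposition 1.6]{NiWu}, $d(S^3_{p/q}(K),\s) + 2V_s(K)$ is a correction term of $p/q$-surgery on the unknot for some $0 \leq s \leq p$, and $V_0 - s \leq V_s \leq V_0$ \cite{Rasmussen, NiWu}.
\item[(V2)] $V_0$ is subadditive \cite[Proposition 6.1]{BCG} and is at most the slice genus \cite{Rasmussen}. Hence a genus $h$ cobordism between knots changes $V_0$ by at most $h$.
\item[(V3)] $V_0$ is unchanged if a knot, or one of its connected summands, is reversed. This holds because $\CFK^\infty$ is insensitive to string orientation and satisfies a K\"unneth formula \cite{OSknots}.
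\end{enumerate}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:3}

\subsection{Families of surgeries}\label{sec:3.1}

The following lemma takes the place of the involutive surgery formula.

\begin{lemma}\label{lem:surgery}
Let $p, q > 0$ be coprime with $q$ even. There is a constant $c$, depending only on $p/q$, such that for every knot $J \subset S^3$ the manifold $Y = S^3_{p/q}(J)$ satisfies
\[
\du(Y) \geq c \quad \text{and} \quad \dl(Y) = d(Y).
\]
\end{lemma}

\begin{proof}
Let $L$ be the lens space obtained by $(-q/p)$-surgery on a meridian of $J$, and view $J$ in $L$ with its framing from $S^3$. A slam dunk gives $L_0(J) = Y$ and $L_1(J) = S^3_{(p+q)/q}(J)$. The three cobordisms in \eqref{eq:triangle} are obtained by attaching handles along $J$ with framing $0$, a meridian of $J$ with framing $-1$, and a meridian of $J$ with framing $0$. In the incoming ends, these framed curves have rational self-linking numbers
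\[
p/q, \qquad -1 - q/p, \qquad -q/(p+q).
\]
So the first cobordism is positive definite and the other two are negative definite. By \eqref{eq:degree}, every term of $f$ has degree at least $-5/4$, and every term of $F$ or $g$ has degree at most $1/4$. Let $\delta$ be the least correction term of $L$, and set $c = \delta - 5/4$. We record two restrictions on $f$.
\begin{enumerate}
\item[(i)] In $\HF^+(Y)$, the image of $f$ is supported in degrees at least $c$.
\item[(ii)] In $\HF^-(Y)$, the $\s_0$-component of the image of $f$ is supported in degrees $d(Y) + 1 + 2\Z$.
\end{enumerate}
For (ii), note that each summand $\HF^-(L,\mathfrak{t})$ is supported in degrees $d(L,\mathfrak{t}) + 2\Z$, and that the right-hand sides of \eqref{eq:degree} and \eqref{eq:parity} differ by one when $\chi = \sigma = 1$.

Let $W$ be the cobordism inducing $F$. Since $p$ and $p+q$ are odd, both ends of $W$ are $\Z_2$-homology spheres. The intersection form on $H_2(W;\F) \cong \F$ is therefore nondegenerate, so $w_2(W) \neq 0$ and no $\spinc$-structure on $W$ is self-conjugate. Choose one $\s$ from each conjugate pair and let $G$ be the sum of the corresponding maps $F_{W,\s}$. By \eqref{eq:conj},
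\[
F = G + \iota G \iota,
\]
and in particular $F$ commutes with $\omega$.

Now suppose that $t \in \HF^\pm(Y)$ satisfies $\iota t = t$ and $gGt = 0$. We claim that there is a class $u \in \HF^\pm(Y)$ with
\begin{equation}\label{eq:chase}
Fu = Gt \quad \text{and} \quad t + \omega u \in \im f.
\end{equation}
Exactness provides $u$ with $Fu = Gt$. Then $Ft = \omega Gt = \omega Fu = F\omega u$, so $t + \omega u$ lies in $\ker F = \im f$, as claimed. We apply this once in each version of Floer homology.

First, let $t$ be a class of degree $k < c$ in the tower of $\HF^+(Y,\s_0)$. It is $\iota$-invariant, and $gGt = 0$ because this class is supported in degrees at most $k + 1/2 < \delta$. Take $u$ as in \eqref{eq:chase}, and let $u_0$ be its component in $\s_0$ and degree $k$. By (i), $t = \omega u_0$. Hence $\du(Y) \geq c$.

Second, let $x \in \HF^-(Y,\s_0)$ be nontorsion of degree $d(Y)$, and put $t = \omega x$. This class is $\iota$-invariant, and $U^N t = 0$ for some $N$. Since $\HF^-(L)$ is torsion-free, $gGt = 0$. Take $u$ as in \eqref{eq:chase}. Then $\omega(x+u) \in \im f$. Also $U^N u \in \im f$, because $F U^N u = G U^N t = 0$. Let $u_0$ be the component of $u$ in $\s_0$ and degree $d(Y)$. By (ii),
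\[
\omega(x + u_0) = 0 \quad \text{and} \quad U^N u_0 = 0.
\]
Thus $x + u_0$ is $\iota$-invariant and nontorsion, and $\dl(Y) = d(Y)$.
\end{proof}

Next we turn this numerical information into a statement about rank.

\begin{lemma}\label{lem:rank}
Let $\{Y_n\}_{n \in \N}$ be $\Z_2$-homology spheres with $\dl(Y_n) = d(Y_n)$. If $\du(Y_n) - d(Y_n)$ is unbounded, then $\{Y_n\}_{n \in \N}$ has infinite rank in $\Theta^3_{\Z_2}$.
\end{lemma}

\begin{proof}
Write $\Delta = \du - d \geq 0$. If $U^N$ annihilates $\HF_{\mathrm{red}}(Z,\s_0)$, then $\Delta(Z) \leq 2N$. Indeed, for any $y \in \HF^+(Z,\s_0)$ the class $U^N y$ lies in the tower, so $U^N \omega y = 0$. The non-zero tower class of degree $d(Z) + 2N$ is not killed by $U^N$, so it is not in $\im\omega$.

Suppose the rank is finite. Choose a maximal linearly independent subfamily, and $N$ such that $U^N$ annihilates $\HF_{\mathrm{red}}$ of each of its finitely many members. By duality and the K\"unneth formula \cite{OSprops}, $U^N$ also annihilates $\HF_{\mathrm{red}}(Z)$ for every connected sum $Z$ of copies of these manifolds and their orientation reversals. For each $n$, maximality gives an $m \geq 1$ such that $mY_n$ is $\Z_2$-homology cobordant to such a $Z$. Applying \eqref{eq:sum} repeatedly, we find
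\[
2N \geq \Delta(mY_n) \geq (m-1)\dl(Y_n) + \du(Y_n) - m\,d(Y_n) = \Delta(Y_n).
\]
This contradicts the hypothesis.
\end{proof}

\subsection{Comparison with a cable}\label{sec:3.2}

We return to the knot $J \subset \tX$ associated to the pattern $P$.

\begin{lemma}\label{lem:V0}
If $\ell \neq 0$, then $|V_0(J_K) - V_0(2K)|$ is bounded independently of $K$.
\end{lemma}

\begin{proof}
In $\tX = X \# X$, form the connected sum of the first core with the reverse of the second. Let $C$ be its $(\ell,1)$-cable, which winds $\ell$ times longitudinally, taken with respect to the framing of Section~\ref{sec:2.1}. Then $C_K$ is the $(\ell,1)$-cable of $K \# K^r$.

By \eqref{eq:class}, $J$ and $C$ are homologous in $\tX$. After making them disjoint, we may choose a connected Seifert surface in $\tX$ for $J \cup C^r$ and push it into $\tX \times [0,1]$ to get a cobordism from $J$ to $C$. Let $h$ be its genus. Its image under $(e_K \# e_K) \times \mathrm{id}$ is a genus $h$ cobordism from $J_K$ to $C_K$, so (V2) gives
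\[
|V_0(J_K) - V_0(C_K)| \leq h.
\]
By \cite[Corollary 7.3]{Gordon}, $S^3_\ell(C_K)$ is the connected sum of $S^3_{1/\ell}(K \# K^r)$ and $\ell$-surgery on the unknot. (This is a tautology if $\ell = 1$.) Apply (V1) to both surgeries and use the additivity of $d$. This shows that $V_0(C_K) - V_0(K \# K^r)$ is bounded independently of $K$, which is a coarse form of Wu's cabling formula \cite{Wu}. Finally, $V_0(K \# K^r) = V_0(2K)$ by (V3).
\end{proof}

\subsection{Completion of proof}\label{sec:3.3}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $Y_n = \Sigma_2(P(K_n))$. By \eqref{eq:cover}, this is $p/q$-surgery on $J_{K_n}$ with $q$ even. Lemma~\ref{lem:surgery} gives $\dl(Y_n) = d(Y_n)$. Together with (V1) and Lemma~\ref{lem:V0}, it also gives
\[
\du(Y_n) - d(Y_n) \geq 2V_0(J_{K_n}) - c' \geq 2V_0(2K_n) - c''
\]
for constants $c'$ and $c''$ independent of $n$. By Lemma~\ref{lem:rank}, the $Y_n$ have infinite rank. Since $\Sigma_2 \colon \cC \to \Theta^3_{\Z_2}$ is a homomorphism, so do the $P(K_n)$.
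\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $V_0((2n+1)K) \leq V_0(2nK) + V_0(K)$, the set $\{V_0(2nK)\}_{n \in \Z}$ is unbounded. If $p/q > 0$, apply Theorem~\ref{thm:B} to an enumeration of $\{nK\}_{n \in \Z}$.

If $p/q < 0$, let $\bar P$ be the image of $P$ under a reflection of $D^2$. This pattern has coefficient $-p/q$ and non-zero linking number. Let $\bar K$ be the mirror of $K$. By (V3), $V_0(n\bar K) = V_0(-nK)$, so $\{\bar P(n \bar K)\}_{n \in \Z}$ has infinite rank by the first case. These knots are the mirrors of the $P(nK)$, and mirroring is an automorphism of $\cC$.

For the last assertion, take $K = T_{2,3}$, which has $V_0(nK) = \lceil n/2 \rceil$ for $n \geq 0$. (Unboundedness also follows from the next section.)
\end{proof}

\section{Companions with non-zero Upsilon invariant}\label{sec:4}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Consider the cycles representing the generator of $H_0(\CFK^\infty(K))$. The number $V_0(K)$ is the least $k$ such that one of them is supported in the quadrant $\{i \leq k,\ j \leq k\}$. For $t \in [0,2]$, the number $-\Upsilon_K(t)/2$ is the least $k$ such that one of them is supported in the half-plane $\{(1 - t/2)i + (t/2)j \leq k\}$ \cite{LivUpsilon}. The half-plane contains the quadrant, which gives the known inequality $2V_0(K) \geq -\Upsilon_K(t)$. As $\Upsilon$ is a concordance homomorphism \cite{OSS},
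\[
2V_0(nK) \geq -n\Upsilon_K(t) \quad \text{for all } n \in \Z.
\]
If $\Upsilon_K(t) \neq 0$ for some $t$, then Theorem~\ref{thm:A} applies. This is the case when $\tau(K) \neq 0$, since $\Upsilon_K(t) = -\tau(K)t$ for small $t$ \cite{OSS}.
\end{proof}

\end{document}
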